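\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cg}{\mathfrak{c}_g}
\newcommand{\cp}{\mathfrak{c}_g^+}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title{Weight bounds for the homology of the commutative case of Kontsevich's symplectic derivation Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
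\begin{document}
\maketitle

\begin{abstract}
Let $\cp$ be the Lie algebra of polynomials in $2g$ variables without terms of degree less than three, under the Poisson bracket. Harako proved that $H_2(\cp)$ vanishes in weights $w\ge4$ when $g\ge4$. We prove an explicit vanishing range for $H_n(\cp)$ for all $n$ and $g$. For $n\ge g^2$ the top weight has order exactly $n^2/g$, with absolute constants, and for $n\le g$ it is less than $2n$. For $g=1$ we obtain an inequality between weight and highest weight which is attained in every degree. The main tool is local cohomology with respect to a Lagrangian abelian subalgebra.
\end{abstract}

\section{Introduction}

Kontsevich \cite{Kon} introduced three series of symplectic derivation Lie algebras and expressed their stable homology through graphs. The commutative case $\cg$ consists of the polynomial Hamiltonian vector fields on $H=\Q^{2g}$ that vanish at the origin. It is graded by \emph{weight}, and its homology is governed by that of the positive weight part $\cp$. Each weight component $H_n(\cp)_w$ is a finite sum of irreducible $\Sp(2g;\Q)$-modules $[\lambda]$.

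Harako \cite{Har} proved that $H_2(\cp)_w=0$ for $g,w\ge4$, and computed the remaining weights. In higher degree there are machine computations of the invariant part for small $g$ and $w$, for example \cite{KM,MKN}. If $g$ is large compared with $w$, the homology is described by hairy graphs \cite{CKV}, for which vanishing ranges are known \cite{BW,NW}. For vector fields on a line vanishing to second order, Goncharova \cite{Gon} showed that the $n$-th homology lies in weights $(3n^2\pm n)/2$. Feigin, Kanel-Belov and Khoroshkin \cite{FKK} proved degreewise finiteness for graded subalgebras of finite codimension in the algebra of all polynomial vector fields; $\cp$ is not of this kind.

Put $W_g(n)=\sup\{w\mid H_n(\cp)_w\neq0\}$. Our result is the following.

\begin{theorem}\label{main}
Let $g,n\ge1$, and suppose that $[\lambda]$ occurs in $H_n(\cp)_w$.
\begin{enumerate}
\item[(1)] We have $\displaystyle w+|\lambda|\le \frac{2n^2}{g}+32\,n^{3/2}+28\,gn$.
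\item[(2)] If $g=1$, then $w+|\lambda|\le n(n+3)$. For every $n$ some component gives equality.
\item[(3)] If $g\ge n$, then $w<2n$, and the multiplicity of $[\lambda]$ is the same for all $g\ge n$.
\end{enumerate}
In the other direction, $W_g(n)\ge n/2+n^2/(4g-2)$ for all $g$ and $n$.
\end{theorem}

\begin{corollary}\label{order}
For all $g,n\ge 1$ we have $H_n(\cp)_w=0$ if $w>62n^2$. Moreover
\[
\frac{n^2}{4g}\le W_g(n)\le\frac{62n^2}{g}\quad(n\ge g^2),\qquad
\Big\lfloor\frac{3n}{2}\Big\rfloor\le W_g(n)\le2n-1\quad(n\le g),
\]
and for fixed $g$ all limit points of $W_g(n)/n^2$ lie in $[(g+1)/4g^2,\ 2/g]$.
\end{corollary}

For $n=2$, part (3) is Harako's theorem with $g\ge4$ replaced by $g\ge2$, and we show that the statement fails for $g=1$. Corollary \ref{order} says that $W_g(n)$ has order $n+n^2/g$ when $n\le g$ or $n\ge g^2$. We do not prove this in the range $g<n<g^2$, where our upper bound has order $gn$, and we do not determine the limit of $W_g(n)/n^2$.

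Part (3) is deduced from invariant theory and known results on graph homology. The lower bound uses extremal cycles in the manner of Kostant \cite{Kos}. The main work is in (1) and (2). We induce the trivial module to a dg Lie algebra of Hamiltonians defined away from the Lagrangian $q=0$, and take local cohomology with respect to the functions of $q$. All Hamiltonian vector fields act trivially on the result, and this reduces the problem to a dimension count for configurations of points. Dg Lie algebras on punctured spaces are used in \cite{FHK,HK}, and localization at ad-nilpotent elements is a standard device, see \cite{Mat}.

Section \ref{s2} fixes notation and proves the lower bound. Section \ref{s3} constructs the local cohomology complex, and Section \ref{s4} bounds its grading. Theorem \ref{main} is proved in Section \ref{s5}. Section \ref{s6} treats degree two and completes Corollary \ref{order}.

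\section{The Lie algebra $\cp$}\label{s2}

Let $q_1,\dots,q_g,p_1,\dots,p_g$ be a symplectic basis of $(H,\mu)$, and let $A=\Q[q,p]$ with the bracket $\{f,f'\}=\sum_c(\partial_{q_c}f\,\partial_{p_c}f'-\partial_{p_c}f\,\partial_{q_c}f')$. Put
\[
\cp=\bigoplus_{k\ge3}S^kH\ \subset\ \cg=\bigoplus_{k\ge2}S^kH\ \subset\ \fh=A/\Q=H\oplus\cg .
\]
The monomial $q^bp^a$ has \emph{weight} $|a|+|b|-2$ and \emph{height} $|b|-1$. Both are additive under the bracket. We write $\hgt V$ for the supremum of $0$ and the heights occurring in $V$.

The element $E=\sum_c q_cp_c$ acts by the weight minus twice the height. Hence the top height in a component $[\lambda]$ of weight $w$ is
\begin{equation}\label{top}
(w+|\lambda|)/2 .
\end{equation}

\begin{proposition}\label{lower}
For each $n$ there is a nonzero class in $H_n(\cp)$ of weight at least $n/2+n^2/(4g-2)$. For fixed $g$ its weight is asymptotic to $(g+1)n^2/4g^2$. For $g=1$ it is the class of $q_1^3\wedge\dots\wedge q_1^{n+2}$.
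\end{proposition}

\begin{proof}
Fix distinct $\varepsilon_2,\dots,\varepsilon_g\in(0,1/4)$ and a real number $z\ge3$. Give $q_1,p_1,q_c,p_c$ the degrees $1,\ z-1,\ z/2-\varepsilon_c,\ z/2+\varepsilon_c$. Then $\ell=\deg-z$ is a Lie algebra grading. The monomials of $\cp$ with $\ell<0$ are
\[
q_1^k\quad(3\le k<z),\qquad q_1^ky\quad(2\le k<z-\deg y,\ \ y\in\{q_c,p_c\mid c\ge2\}).
\]
As $z$ increases they appear one at a time. So we can choose $z$ such that there are exactly $n$ of them and no monomial has $\ell=0$. Their exterior product spans the part of $\wedge^\bullet\cp$ on which $\ell$ is minimal. It is therefore a cycle and not a boundary.

These monomials form $2g-1$ strings, the $i$-th having weights $1,\dots,n_i$, where $\sum n_i=n$. The total weight is $\sum n_i(n_i+1)/2\ge n/2+n^2/(4g-2)$. As $n\to\infty$, one $n_i$ is asymptotic to $n/g$ and the others to $n/2g$.
\end{proof}

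The next lemma will drive an induction on the degree.

\begin{lemma}\label{ham}
We have $\hgt H_r(\fh)\le\max_{i\le r-2g-1}\hgt H_i(\cp)$, where the empty maximum is $0$.
\end{lemma}

\begin{proof}
The height defines a derivation $D$ of $\fh$. Consider the chain maps
\[
x_1\wedge\dots\wedge x_r\mapsto\sum_i(-1)^{i-1}Dx_i\otimes x_1\wedge\dots\widehat{x_i}\dots\wedge x_r,\qquad x\otimes c\mapsto x\wedge c
\]
between $C_r(\fh)$ and $C_{r-1}(\fh;\fh)$. Their composite is $D$. So a positive height $\omega$ of $H_r(\fh)$ occurs in $H_{r-1}(\fh;\fh)$. Now use $0\to\Q\to A\to\fh\to0$, in which $\Q$ has height $-1$. Either $\omega+1$ occurs in $H_{r-2}(\fh)$, and we conclude by induction, or $\omega$ occurs in $H_{r-1}(\fh;A)$.

Filter $C_\bullet(\fh;A)$ by the number $s$ of factors in $\cg$. The graded pieces are the Koszul complexes $C_\bullet(H;\wedge^s(\fh/H)\otimes A)$ of the abelian subalgebra $H$. The homology $H_\bullet(H;A)$ is $\Q$ in degree $2g$, and $H$ acts locally nilpotently on $\fh/H$. So each piece has homology only in degree $2g$, and evaluation at $0$ identifies it with $\wedge^s\cg$. Taking the coefficient of $\wedge^{2g}H$ and evaluating at $0$ is thus a quasi-isomorphism $C_{\bullet+2g}(\fh;A)\to C_\bullet(\cg)$, and it raises heights by $g+1$. Finally $H_\bullet(\cg)\cong H_\bullet(\mathfrak{sp}_{2g})\otimes H_\bullet(\cp)^{\Sp}$ by Hochschild--Serre, and the first factor has height $0$.
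\end{proof}

\section{An induced module and its local cohomology}\label{s3}

Complexes are graded cohomologically, with $H_i=H^{-i}$. They also carry the weight and the height. Duals, products and limits are formed in each bidegree separately. A functional has \emph{coheight} $\omega$ if it is supported in height $\omega$.

Let $\fl$ be either $\cp$ or, when $g=1$, the algebra $\cp\oplus\Q q_1^2$. Put $\kappa=1$ in the first case and $\kappa=0$ in the second, so that all heights of $\fh/\fl$ are at most $\kappa$. Let $\fa=\fl\cap\Q[q]$, and let $\fa_m$ be its part of degree at most $m$. An element $f$ of the abelian algebra $\fa$ acts on $A$ by the locally nilpotent operator $\nabla f\cdot\partial_p$.

\subsection{The induced module}

We use the Thom--Whitney model for functions on $\mathbb A^g\setminus0$. Let $\Delta$ be the simplex $\sigma_1+\dots+\sigma_g=1$. For $b\in\mathbb Z^g$, let $\Omega_b$ be the polynomial differential forms on $\Delta$ that vanish on each face $\sigma_c=0$ with $b_c<0$. Put
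\[
R=\bigoplus_{b\in\mathbb Z^g}q^b\,\Omega_b\ \supset\ \Q[q].
\]
This is a commutative dg algebra in degrees $0,\dots,g-1$, stable under every $\partial_{q_c}$. For $g=1$ it is $\Q[q_1^{\pm1}]$. It has two further properties.
\begin{itemize}
\item[(R1)] The complex $\Omega_b$ computes the cohomology of $\Delta$ relative to a union of faces. Hence $R/\Q[q]$ has cohomology only in degree $g-1$, and this cohomology is the module $H^g_{(q)}(\Q[q])$, with basis the $q^b$ having all $b_c<0$.
\item[(R2)] Vanishing on the skeleta of $\Delta$ gives a finite filtration of $R$ by dg $\Q[q]$-modules. Its quotients are sums, over the faces of $\Delta$, of complexes on each of which some $q_c$ is invertible.
\end{itemize}

The Poisson bracket makes $\fB=R[p]/\Q$ a dg Lie algebra containing $\fh$. Define
\[
N=U(\fB)\otimes_{U(\fl)}\Q .
\]
Its Poincar\'e--Birkhoff--Witt filtration $N_j$ is stable under $\fl$ and satisfies $\fB N_j\subset N_{j+1}$. The quotient $N_j/N_{j-1}=S^j(\fB/\fl)$ is a summand of $(\fB/\fl)^{\otimes j}$. By Shapiro's lemma the composite $C_\bullet(\fl)\to C_\bullet(\fh;N)\to C_\bullet(\fB;N)$ is a quasi-isomorphism. Therefore
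\begin{equation}\label{summand}
H^n(\fl)\text{ is a direct summand of }H^n(\fh;N^*).
\end{equation}

Put $\delta=H^g_{(q)}(\Q[q])\otimes\Q[p]$, all of whose heights are negative. By (R1) there is an exact sequence of complexes of $\fa$-modules
\begin{equation}\label{ext}
0\to\fh/\fl\to\fB/\fl\to R[p]/A\to0,\qquad R[p]/A\simeq\delta[1-g].
\end{equation}
Here $\fh/\fl$ is a finite iterated extension of trivial modules. The dual of $\delta^{\otimes j}$ is a polynomial ring $S_j=\Q[x_1,\dots,x_j,t_1,\dots,t_j]$. The $g$-tuples $x_i$ and $t_i$ correspond to the operators $q$ and $\partial_p$ on the $i$-th factor. Up to sign, $f\in\fa$ acts on $S_j$ as multiplication by
\[
\varphi_f=\sum_i t_i\cdot\nabla f(x_i).
\]

Let $\cD$ be the class of bounded complexes of $\fa$-modules obtained from the $\delta^{\otimes j}$, $j\ge0$, by finitely many shifts, extensions, summands and quasi-isomorphisms. It contains $(\fB/\fl)^{\otimes j}$ and $N_j$.

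\subsection{Local cohomology}

For a bounded complex $Y$ of $\fa$-modules, let
\[
\Gamma_mY=\bigoplus_{F}Y^*\Big[\prod_{f\in F}f^{-1}\Big][-|F|]
\]
be the \v Cech complex, where $F$ runs over the sets of monomials in $\fa_m$. It computes the local cohomology of $Y^*$ with respect to $\fa_m$. We use the following standard facts.
\begin{itemize}
\item Local cohomology depends only on the radical of the ideal. Since $S_j$ is noetherian, $\Gamma_{m+1}Y\to\Gamma_mY$ is a quasi-isomorphism for $Y\in\cD$ and $m$ large.
\item We have $H^i(\Gamma_mY)=0$ for all $i<d$ if and only if the Koszul homology $H_i(\fa_m;Y)$ vanishes for all $i<d$. This is depth sensitivity; see \cite{FI}.
\end{itemize}
If the vanishing in the second item holds for all large $m$, we call $Y$ \emph{$d$-connective}.

\begin{lemma}\label{key}
Let $Y\in\cD$.
\begin{enumerate}
\item[(i)] If $Y$ is $d$-connective, then $R[p]\otimes Y$ is $(d+1)$-connective.
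\item[(ii)] Let $m$ be large, and let $V\subset A$ be a finite-dimensional graded subspace stable under $\fa_m$ and $\partial_p$. Then $\Gamma_m(R[p]\otimes Y)\to\Gamma_m(V\otimes Y)$ is zero on cohomology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_0,t_0$ denote the operators $q,\partial_p$ on the factor $R[p]$. We first show that $t_0$ acts locally nilpotently on the cohomology of $\Gamma_m(R[p]\otimes Y)$ for large $m$. We may assume $Y=\delta^{\otimes j}$, and by (R2) we may replace $R$ by a complex on which some $q_c$ is invertible. Put
\[
P(q)=q_c^3\prod_{i=1}^j(q_c-x_{i,c})^2 .
\]
The polynomial $P(q)(q_e-x_{0,e})$ is a combination of elements of $\fa_{2j+4}$ with coefficients in $\Q[x_0,\dots,x_j]$. Its gradient vanishes at $x_1,\dots,x_j$, and at $x_0$ it is $P(x_0)$ times the $e$-th unit vector. Hence $P(x_0)t_{0,e}$ lies in the ideal generated by the elements $\sum_{i=0}^jt_i\cdot\nabla f(x_i)$, $f\in\fa_m$. The operator $P(x_0)$ is invertible, because $x_1,\dots,x_j$ are locally nilpotent on $\delta^{\otimes j}$. This proves the claim.

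Now put $M=(R[p]\otimes Y)^*$. Write the action of $f\in\fa_m$ as $f'+f''$, according to the two factors. Since $f'=t_0\cdot\nabla f(x_0)$, the claim gives natural isomorphisms of local cohomology groups
\begin{equation}\label{change}
H^\bullet_{(f'+f'')}(M)\xleftarrow{\ \sim\ }H^\bullet_{(t_0,f',f'')}(M)\xrightarrow{\ \sim\ }H^\bullet_{(t_0,f'')}(M)=\varinjlim_\nu H^\bullet_{(f'')}\big((K_\nu\otimes Y)^*\big).
\end{equation}
Here $K_\nu$ is the Koszul chain complex of $t_{0,1}^\nu,\dots,t_{0,g}^\nu$ on $R[p]$. The Koszul homology of these operators on $\Q[p]$ lies in degree $g$, and $R$ lies in homological degrees at least $1-g$. So $H_i(K_\nu)=0$ for $i\le0$. The operators $f''$ act on $Y$ alone, and (i) follows from the Koszul criterion.

On $(V\otimes Y)^*$ the operators $t_0$ and $f'$ are nilpotent. Its local cohomologies for $(f'+f'')$, $(t_0,f',f'')$ and $(f'')$ therefore agree, compatibly with \eqref{change}. So the map in (ii) is the direct limit of the maps induced on $H^\bullet_{(f'')}$ by $V\otimes Y\to K_\nu\otimes Y$. Since $H_0(K_\nu)=0$, the map $V\to K_\nu$ is null-homotopic as a map of complexes of vector spaces. Tensoring the homotopy with the identity of $Y$ gives an $f''$-linear homotopy. This proves (ii).
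\end{proof}

\begin{lemma}\label{conn}
The complex $N_j/N_{j-1}$ is $j$-connective.
\end{lemma}

\begin{proof}
By induction, assume that $Y=(\fB/\fl)^{\otimes(j-1)}$ is $(j-1)$-connective. Consider
\[
0\to(\fl\oplus\Q)\otimes Y\to R[p]\otimes Y\to(\fB/\fl)\otimes Y\to0 .
\]
The first term is $(j-1)$-connective, since $\fl\oplus\Q$ is a union of finite-dimensional nilpotent $\fa_m$-modules and Koszul homology commutes with direct limits. The second is $j$-connective by Lemma \ref{key}(i). Hence so is the third, and so is its summand $N_j/N_{j-1}$.
\end{proof}

Define
\[
T=\varprojlim_{j,m}\Gamma_mN_j .
\]
Each $f\in\fa$ is locally ad-nilpotent on $\fh$. So $\fh$ acts on the localizations of $N^*$ by the Ore formula
\[
x\,f^{-\nu}\psi=\sum_{i\ge0}\binom{\nu+i-1}{i}f^{-\nu-i}\,\big((\ad f)^ix\big)\,\psi .
\]
Thus $x\in\fh$ gives maps $\Gamma_mN_{j+1}\to\Gamma_mN_j$, and $T$ is a complex of $\fh$-modules. The component $F=\emptyset$ gives a surjection $T\to N^*$.

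\begin{proposition}\label{T}
\begin{enumerate}
\item[(i)] We have $H^k(T)=0$ for $k<0$. For $m$ large, $H^k(T)\to H^k(\Gamma_mN_j)$ is bijective if $j>k$ and injective if $j=k$.
\item[(ii)] The algebra $\fh$ acts trivially on $H^\bullet(T)$.
\item[(iii)] The map $H^\bullet(\fh;T)\to H^\bullet(\fh;N^*)$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The transition maps are surjective. By Lemma \ref{conn}, the cohomology in each degree is eventually constant along a cofinal sequence $(j,m(j))$. Apply the Milnor exact sequence and Lemma \ref{conn} again.

(ii) Take $j>k$ and $m$ large. Lift $x\in\fh$ to $A$ and choose $V\ni x$ as in Lemma \ref{key}(ii). The operator $x$ is the composite
\[
\Gamma_mN_{j+1}\to\Gamma_m(R[p]\otimes N_j)\to\Gamma_m(V\otimes N_j)=\Hom(V,\Gamma_mN_j)\to\Gamma_mN_j ,
\]
where the first arrow comes from the action of $\fB$ and the last is evaluation at $x$. The middle arrow is zero on cohomology.

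(iii) The kernel of $T\to N^*$ has a complete filtration by $|F|$. Each quotient is a product of complexes of $\fh$-modules $M$ on which some $f\in\fa$ is invertible. Since $\ad f$ is locally nilpotent, the Lie derivative by $f$ is invertible on $C^\bullet(\fh;M)$. It is also null-homotopic. So these cochain complexes are acyclic.
\end{proof}

Let $\beta(k)$ be the supremum of $0$ and the coheights in $H^k(T)$. Proposition \ref{T} gives a first quadrant spectral sequence $\Hom(H_r(\fh),H^k(T))\Rightarrow H^{r+k}(\fh;N^*)$. With \eqref{summand} we obtain
\begin{equation}\label{rec}
\hgt H_n(\fl)\le\max_{r+k=n}\big(\hgt H_r(\fh)+\beta(k)\big).
\end{equation}

\section{Detecting the top height}\label{s4}

For a subspace $\fa'\subset\fa$, let $Z_j(\fa')\subset\operatorname{Spec}S_j$ be the common zero set of the $\varphi_f$, $f\in\fa'$. Put $Z_j=Z_j(\fa)$. The empty set has infinite codimension.

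\begin{proposition}\label{crit}
Let $\fa'\subset\fa$ be spanned by $f_1,\dots,f_u$, not necessarily homogeneous. Suppose that
\begin{equation}\label{cod}
\codim\big(Z_j(\fa')\setminus Z_j\big)\ge(g-1)j+k\qquad(1\le j\le k).
\end{equation}
Then $\beta(k)\le\kappa k+\sum_i(\deg f_i-1)$.
\end{proposition}

\begin{proof}
Take $m$ large, with $\fa'\subset\fa_m$. Let $\psi\in H^k(T)$ be a nonzero class of coheight $\omega$.

The element $E\in\fh$ normalizes $\fa_m$, so it acts on the spectral sequence
\[
\wedge^i\fa_m^*\otimes H^k(T)\Rightarrow H^{i+k}(\fa_m;T).
\]
It acts by zero for $i=0$, by Proposition \ref{T}(ii), and with positive eigenvalues for $i>0$. So no nonzero differential starts at $i=0$, and $\psi$ lifts to a class $\tilde\psi\in H^k(\fa_m;T)$ of coheight $\omega$. The image of $\tilde\psi$ in $H^k(\fa';\Gamma_mN_k)$ is nonzero, because its further image in $H^k(\Gamma_mN_k)$ is nonzero by Proposition \ref{T}(i).

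We claim that $H^k(\fa';\Gamma_mN_k)\to H^k(\fa';N_k^*)$ is injective. It suffices to show that the cone of $\Gamma_mY\to Y^*$ has no $\fa'$-cohomology in degree $k-1$ for $Y=N_k$. By \eqref{ext} it is enough to treat $Y=\delta^{\otimes j}[(1-g)j]$ with $0\le j\le k$. The cone is acyclic for $j=0$. For $j\ge1$ the group in question is the hypercohomology, in degree $k-1+(g-1)j$, of the Koszul cochain complex of the $\varphi_f$, $f\in\fa'$, on the smooth variety $\operatorname{Spec}S_j\setminus Z_j$. The cohomology sheaves of that complex vanish in degrees below the codimension in \eqref{cod}. The claim follows.

So $\tilde\psi$ has nonzero image under $H^k(\fa_m;N_k^*)\to H^k(\fa';N_k^*)$. By \eqref{ext}, the cohomology of $N_k$ lies in heights at most $\kappa k$. The part of $N_k$ of larger height is thus an acyclic $\fa$-submodule; let $N'$ be the quotient. The image of $\tilde\psi$ is represented by a functional of coheight $\omega$ on $\wedge^\bullet\fa_m\otimes N'$ whose restriction to $\wedge^\bullet\fa'\otimes N'$ is nonzero. Elements of the latter space involve only heights at most $\kappa k+\sum_i(\deg f_i-1)$.
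\end{proof}

In the rest of this section $\fl=\cp$, and $k\ge1$ is fixed. For $m\ge2$, let $d(m)$ be the least nonnegative integer such that
\[
\codim\big(Z_j(\fa_m)\setminus Z_j\big)+d(m)\ge(g-1)j+k\qquad(1\le j\le k).
\]
It is nonincreasing, eventually zero, and at most $gk$. For $\alpha\ge0$ put
\[
s(\alpha)=1+\#\Big\{s\ \Big|\ 2\le s\le g,\ \binom{\alpha+s}{s}\le k\Big\}.
\]

\begin{lemma}\label{dim}
If $\alpha,\nu\ge0$ and $m\ge2(\alpha+\nu)+4$, then $d(m)\le\max\big(0,\ s(\alpha)k-g\nu\big)$.
\end{lemma}

\begin{proof}
At a point of $Z_j(\fa_m)\setminus Z_j$, group the indices according to the value of $x_i$. Let $y_1,\dots,y_r$ be the nonzero values for which the sum $\tau_l$ of the corresponding $t_i$ is nonzero. Then $1\le r\le j$, and $(y,\tau)$ lies in the variety $X_r$ of tuples with distinct nonzero $y_l$, nonzero $\tau_l$, and
\begin{equation}\label{rel}
\sum_{l=1}^r\tau_l\cdot\nabla f(y_l)=0\qquad(f\in\fa_m).
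\end{equation}
A group of $a$ indices depends on $ga$ parameters if it lies at the origin or has sum zero. Otherwise it depends on $g(a-1)$ parameters besides $(y_l,\tau_l)$. So the stratum in question has dimension at most $g(j-r)+\dim X_r$. We shall prove
\begin{equation}\label{Xr}
\dim X_r\le gr+s(\alpha)r-g\nu .
\end{equation}
The stratum then has codimension at least $gj-s(\alpha)j+g\nu$, and the lemma follows since $j\le k$.

Let $(y,\tau)$ be the generic point of a component of $X_r$. Choose a maximal subset of the $y_l$ imposing independent conditions on polynomials of degree at most $\alpha$, and let $\rho$ be its size. The other $y_l$ lie in the common zero set of the polynomials of degree at most $\alpha$ that vanish on this subset. If that zero set has dimension $s$, then $\binom{\alpha+s}{s}\le\rho\le k$, so $s\le s(\alpha)$. Hence $y$ has transcendence degree at most $g\rho+s(\alpha)r$.

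The Hilbert function of a set of $r$ points increases strictly until it reaches $r$. So some $\rho'=\min(r,\rho+\nu)$ of the $y_l$ impose independent conditions in degree $\alpha+\nu$. Let $P$, of degree at most $\alpha+\nu$, vanish at all of these except $y_l$. Let $L$ be a linear form with $L(y_l)\ne0$, and let $L'$ be an affine function vanishing at $y_l$. Then $P^2L^3L'$ lies in $\fa_m$ after extension of scalars. Its gradient is arbitrary at $y_l$ and zero at the other chosen points. So the linear system \eqref{rel} in $\tau$ has rank at least $g\rho'$. As $\tau\ne0$, we get $\rho'=\rho+\nu$. Thus $\tau$ has transcendence degree at most $g(r-\rho-\nu)$ over $\Q(y)$, which proves \eqref{Xr}.
\end{proof}

\begin{proposition}\label{beta}
For $\fl=\cp$ and $k\ge0$ we have $\beta(k)\le b(k):=k^2/g+16k^{3/2}+14gk$.
\end{proposition}

\begin{proof}
For $k=0$ take $\fa'=0$ in Proposition \ref{crit}. Let $k\ge1$. For each $m\ge3$ choose $d(m-1)-d(m)$ general elements of $\fa_m$, and let $\fa'$ be the span of all of them. If $m'>m\ge2$, the functions $\varphi_f$, $f\in\fa_{m'}$, have no common zero on $Z_j(\fa_m)\setminus Z_j(\fa_{m+1})$. Exactly $d(m)$ elements were chosen from such spaces $\fa_{m'}$, and each lowers the dimension of this stratum. So \eqref{cod} holds, and summation by parts gives
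\[
\beta(k)\le k+2d(2)+\sum_{m\ge3}d(m)\le k+3gk+\sum_{m\ge4}d(m).
\]

Put $\alpha_0=\lfloor\sqrt{2k}\rfloor$, so that $s(\alpha_0)=1$. For $m\in\{2i+4,\,2i+5\}$ apply Lemma \ref{dim} with $\alpha=\min(i,\alpha_0)$ and $\nu=i-\alpha$. This gives
\[
\sum_{m\ge4}d(m)\le2k\sum_{\alpha<\alpha_0}s(\alpha)+2\sum_{\nu\ge0}\max(0,k-g\nu)\le2k\sum_{\alpha<\alpha_0}s(\alpha)+2k+\frac{k^2}{g}.
\]

It remains to count the pairs $(\alpha,s)$ with $2\le s\le g$ and $\binom{\alpha+s}{s}\le k$. At most $4g$ of them have $\alpha\le3$. At most $\sqrt{2k}$ have $s=2$, and at most $(6k)^{1/3}$ have $s=3$. If $\alpha,s\ge4$, then $(\alpha+s-3)^4\le24k$, which leaves at most $\sqrt{6k}$ pairs. Adding $\alpha_0$, we find $\sum_{\alpha<\alpha_0}s(\alpha)\le4g+8\sqrt k$. The bound follows.
\end{proof}

\section{Proof of the main theorem}\label{s5}

The lower bound is Proposition \ref{lower}. We prove the three upper bounds in turn.

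\subsection{The case (1)}

We show by induction that $\hgt H_n(\cp)\le b(n)$. For $r\le n$, Lemma \ref{ham} and the induction hypothesis give $\hgt H_r(\fh)\le b(r)$. Since $b(r)+b(k)\le b(r+k)$, the claim follows from \eqref{rec} and Proposition \ref{beta}. By \eqref{top} we get $w+|\lambda|\le2b(n)$, which is (1).

\subsection{The case (2)}

Let $g=1$ and $\fl=\cp\oplus\Q q_1^2$, so that $\kappa=0$. Let $\fa'$ be the span of $q_1^2,\dots,q_1^{k+1}$. Its equations are $\sum_it_ix_i^e=0$ for $1\le e\le k$. If $j\le k$, the Vandermonde determinant shows that the $t_i$ sum to zero over each nonzero value of the $x_i$. Hence $Z_j(\fa')=Z_j$, and Proposition \ref{crit} gives $\beta(k)\le k(k+1)/2$.

Assume that $\hgt H_i(\cp)\le i(i+3)/2$ for $i<n$. Lemma \ref{ham} gives $\hgt H_r(\fh)\le r(r+1)/2$ for $r\le n+1$. By \eqref{rec},
\[
\hgt H_{n+1}(\fl)\le(n+1)(n+2)/2 .
\]
Since $\cp$ is an ideal of codimension one in $\fl$, there is an exact sequence
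\[
H_{n+1}(\fl)\to H_n(\cp)\xrightarrow{\ q_1^2\ }H_n(\cp),
\]
in which the first map lowers heights by one. In each irreducible component, the vector of top height is killed by $q_1^2$. Hence $\hgt H_n(\cp)\le(n+1)(n+2)/2-1=n(n+3)/2$. The class of $q_1^3\wedge\dots\wedge q_1^{n+2}$ has exactly this height. Now (2) follows from \eqref{top}.

\subsection{The case (3)}

Evaluation on exponentials identifies $C^k(\cp)$ with the alternating polynomials $c(\xi_1,\dots,\xi_k)$ on $H^k$ whose terms have degree at least three in each $\xi_i$. The differential is
\[
\sum_{i<j}\pm\mu(\xi_i,\xi_j)\,c(\xi_i+\xi_j,\dots),
\]
with the terms of degree less than three in some variable omitted.

Let $\mathfrak u\subset\mathfrak{sp}_{2g}$ be spanned by the $q_cq_e$. The $\mathfrak u$-invariants of $[\lambda]$ form the irreducible $\mathrm{GL}_g$-module of type $\lambda$. By the first fundamental theorem and the decomposition of harmonic polynomials \cite{Howe}, the $\mathfrak u$-invariant polynomials on $H^k$ are generated by $\mu_{ij}=\mu(\xi_i,\xi_j)$ and $y_{ic}=\mu(\xi_i,q_c)$.

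These generators are algebraically independent if $k\le g+1$. Indeed, view $y_c=(y_{ic})_i$ as a vector of $\Q^k$. Then $(\mu_{ij})=\pm\sum_cy_c\wedge z_c$, where the $z_c$ are the remaining coordinates. This expression takes every value in $\wedge^2\Q^k$ once the $y_c$ span a subspace of codimension at most one.

Let $\cG$ be the complex defined by the same formulas, with $\mu_{ij}=-\mu_{ji}$ and $y_{ic}$ treated as indeterminates. It maps onto $C^\bullet(\cp)^{\mathfrak u}$, bijectively in degrees at most $g+1$. Hence
\begin{equation}\label{stable}
H^n(\cG)\cong H^n(\cp)^{\mathfrak u}\qquad(n\le g).
\end{equation}
A monomial is a graph with edges $\mu_{ij}$ and coloured legs $y_{ic}$, and the differential splits vertices. Thus $\cG$ is the free graded commutative algebra on $\bigoplus_hG(h)\otimes_{\mathfrak S_h}(\Q^g)^{\otimes h}$. Here $G(h)$ is the odd graph complex of connected graphs with $h$ numbered legs and vertices of valence at least three. Only diagrams $\lambda$ with at most $n$ rows occur in $\cG^n$, so their multiplicities in \eqref{stable} do not depend on $g\ge n$.

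Consider a nonzero class of $G(h)$ with $v$ vertices and $e$ edges, legs included. Put $D=2v+1-e$, which the differential raises by one. The weight is
\[
w=2e-h-2v=2v+2-2D-h .
\]
Weights and vertex numbers add in products, so it suffices to show $2D+h\ge3$.

For $h=0$ let $L=e-v+1$ be the loop order. If $L\ge3$, then $v\ge L+1$ by \cite[Remark 3.5]{NW}. If $L=2$, then $v=2$. In both cases $D=v-L+2\ge2$.

For $h\ge1$ the inequality $D\ge0$ is known, see \cite{BW}. We recall a proof, since we need the equality case. Let $\mathrm{ICG}(h)$ be the odd complex of internally connected graphs with $h$ external vertices. Its cohomology is the odd Drinfeld--Kohno Lie algebra $\mathfrak t_h$; it lies in $D=0$, with bracket length $e-v$ \cite{SW,FW}. The graphs whose external vertices are all univalent form the subcomplex $G(h)$, apart from the single edge, which has $D=0$. Filter the quotient $\mathrm{ICG}(h)/G(h)$ by the number of edge ends at external vertices. The graded pieces are single edges and sums of summands of various $G(h')$ with $h'\ge1$.

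Fix $e-v$, which leaves finitely many values of $D$. Let $D_0$ be the least value for which some $G(h)$, $h\ge1$, has cohomology. If $D_0\le0$, the quotient has no cohomology at $D_0-1$, so the cohomology of $G(h)$ at $D_0$ injects into $\mathfrak t_h$. Therefore $D\ge0$ always, and the classes with $D=0$ inject into $\mathfrak t_h$.

This settles $h\ge3$. It also settles $h=1$, since $\mathfrak t_1=0$. The algebra $\mathfrak t_2$ is free on one odd generator. So $h=2$ and $D=0$ force $v+1=e-v\le2$, and there is no such graph with a vertex of valence at least three. This completes the proof of Theorem \ref{main}.\qed

\section{Lower degree cases}\label{s6}

Harako's computation \cite{Har} for $g\ge4$ and Theorem \ref{main}(3) give the first assertion below.

\begin{corollary}\label{two}
If $g\ge2$, then $H_2(\cp)=[51]+[33]+[22]+[11]+[0]+[1]$, with $[1]$ in weight $3$ and the other components in weight $2$. If $g=1$, then $H_2(\cp)_4\ne0$.
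\end{corollary}

\begin{proof}
For $g=1$, the chain spaces of weight $4$ in degrees $1,2,3,4$ are
\[
S^6H,\qquad S^3H\otimes S^5H\oplus\wedge^2S^4H,\qquad\wedge^2S^3H\otimes S^4H,\qquad\wedge^4S^3H .
\]
By the Clebsch--Gordan rule they contain $[2]$ with multiplicities $0,2,1,0$. Hence $[2]$ occurs in $H_2(\cp)_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{order}]
The bound in Theorem \ref{main}(1) is at most $62n^2$ if $g\le n$, and at most $62n^2/g$ if $g^2\le n$. Together with Theorem \ref{main}(3) and Proposition \ref{lower}, this gives everything except $W_g(n)\ge\lfloor3n/2\rfloor$ for $g\ge n$.

The algebra $H^\bullet(\cG)$ is free graded commutative. It has a generator $\gamma_1$ of degree $1$ and weight $1$, and all of its degree $1$ part has weight $1$. For $g\ge2$, Corollary \ref{two} therefore gives a generator $\gamma_2$ of degree $2$ and weight $3$. The products $\gamma_2^i$ and $\gamma_1\gamma_2^i$ are nonzero, and \eqref{stable} finishes the proof.
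\end{proof}

\begin{thebibliography}{99}
\bibitem{BW} S. Brun and T. Willwacher, \emph{Graph homology computations}, arXiv:2307.12668.
\bibitem{CKV} J. Conant, M. Kassabov and K. Vogtmann, \emph{Hairy graphs and the unstable homology of $\mathrm{Mod}(g,s)$, $\mathrm{Out}(F_n)$ and $\mathrm{Aut}(F_n)$}, J. Topol. 6 (2013).
\bibitem{FHK} G. Faonte, B. Hennion and M. Kapranov, \emph{Higher Kac--Moody algebras and moduli spaces of $G$-bundles}, Adv. Math. 346 (2019).
\bibitem{FKK} B. Feigin, A. Kanel-Belov and A. Khoroshkin, \emph{On Noetherianity of tensor modules and homology of subalgebras of vector fields}, arXiv:2211.08510.
\bibitem{FI} H.-B. Foxby and S. Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. 331 (2003).
\bibitem{FW} B. Fresse and T. Willwacher, \emph{The intrinsic formality of $E_n$-operads}, J. Eur. Math. Soc. 22 (2020).
\bibitem{Gon} L. V. Goncharova, \emph{The cohomologies of Lie algebras of formal vector fields on the line}, Funct. Anal. Appl. 7 (1973).
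\bibitem{Har} S. Harako, \emph{The second homology group of the commutative case of Kontsevich's symplectic derivation Lie algebra}, arXiv:2006.06064.
\bibitem{HK} B. Hennion and M. Kapranov, \emph{Gelfand--Fuchs cohomology in algebraic geometry and factorization algebras}, arXiv:1811.05032.
\bibitem{Howe} R. Howe, \emph{Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond}, Israel Math. Conf. Proc. 8 (1995).
\bibitem{Kon} M. Kontsevich, \emph{Formal (non)commutative symplectic geometry}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993.
\bibitem{Kos} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem{KM} D. Kotschick and S. Morita, \emph{The Gel'fand--Kalinin--Fuks class and characteristic classes of transversely symplectic foliations}, preprint, 2009.
\bibitem{Mat} O. Mathieu, \emph{Classification of irreducible weight modules}, Ann. Inst. Fourier 50 (2000).
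\bibitem{MKN} K. Mikami, H. Kodama and Y. Nakae, \emph{Higher weight Gel'fand--Kalinin--Fuks classes of formal Hamiltonian vector fields of symplectic $\mathbb R^2$}, arXiv:1210.1662.
\bibitem{NW} F. Naef and T. Willwacher, \emph{An odd version of the Grothendieck--Teichm\"uller Lie algebra and the odd Deligne--Drinfeld conjecture}, arXiv:2610.41766.
\bibitem{SW} P. \v Severa and T. Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. 160 (2011).
\end{thebibliography}
\end{document}
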